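# Rank one versus rank $N^{1-\varepsilon}$: optimal hardness for the promise rank problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over every field, it is NP-hard to decide whether a linear space of $N\times N$ matrices contains a matrix of rank one or has all its nonzero members of rank greater than $N^{1-\varepsilon}$. The reduction is deterministic and the exponent is optimal. The best previous NP-hard gaps were constant over fixed finite fields and polylogarithmic over exponentially large prime fields.

The proof transfers a recent theorem of Hair and Sahai from the Hamming metric to the rank metric. We also prove the gap $N^{1/2-\varepsilon}$ directly, without that theorem or the PCP theorem. Finally, for $\mathbb F_{q^m}$-linear codes, we show that minimum rank distance and rank syndrome decoding are NP-hard already at rank weight two, with a polynomial gap.

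## 1. Introduction

For a linear space $\mathcal M$ of matrices, let $\rho(\mathcal M)$ be the least rank of a nonzero member, with $\rho(0)=\infty$. Computing $\rho$ is the homogeneous MinRank problem. In the *promise rank problem* we are told that $\rho(\mathcal M)=1$ and must find a nonzero member of small rank.

The rank-one members of $\mathcal M$ are the solutions of a system of bilinear equations. The problem therefore asks whether such systems become tractable when low-rank solutions of their linearization are accepted.

Writing codewords on a diagonal turns Hamming weight into rank [C], so MinRank inherits the inapproximability of Hamming minimum distance. This says nothing about the promise problem, because codewords of constant Hamming weight can be found in polynomial time.

### Previous results

* Guruswami, Ren and Tang [GRT] obtain the gap $1$ versus $k$ from instances of size $s$ in time $s^{O(\log k)}$ in characteristic two, and $s^{O(k)}$ over other finite fields. This gives NP-hardness for constant $k$. In characteristic two they reach $N^{o(1/\log\log N)}$, assuming that NP has no subexponential algorithms.
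* Hair and Sahai [HS1] prove NP-hardness of $1$ versus $(\log N)^c$ for every constant $c$, with a rank-one witness whose right factor is Boolean. Their field is $\mathbb F_p$ with $p=\Theta(2^N)$, and the reduction uses randomness to choose $p$.
* For $\mathbb F_{q^m}$-linear codes, Gaborit and Zémor [GZ] proved hardness of minimum rank distance and rank syndrome decoding under randomized reductions. Gaborit [G] and Gandikota, Jha and Venkitesh [GJV] gave deterministic reductions. The distance-preserving lift of [GJV] also transfers Hamming inapproximability. In these results the weight threshold grows with the input.

### New results

Throughout, $F$ is an arbitrary field and $F_0$ is its prime field. Reductions are deterministic, many-one and polynomial-time. They output matrices over $F_0$, and $\mathcal M$ is the $F$-span of those matrices. In Theorems 1 and 2 the characteristic may be part of the input.

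**Theorem 1.** *Fix $0<\varepsilon<1$. Over every field $F$, given a space $\mathcal M\subseteq F^{N\times N}$ and a linear functional $\ell$, it is NP-hard to distinguish:*

* *YES: $\mathcal M$ contains a matrix $M$ of rank one with $\ell(M)=1$.*
* *NO: $\rho(\mathcal M)>N^{1-\varepsilon}$.*

No rank exceeds $N$, so the exponent is optimal. Intersecting with $\ell=1$ gives the same gap for affine rank minimization, including over $\mathbb R$ and $\mathbb C$.

Theorem 1 uses the following result, where $d(C)$ denotes minimum Hamming distance and $d(0)=\infty$.

**Theorem HS** ([HS2, Theorem 1.6]). *For every fixed $0<\varepsilon<1$ there is a deterministic polynomial-time map from 3-SAT formulas to pairs consisting of an integer matrix with $n$ columns and a positive integer $w$, with the following property. Over any field, the kernel $C$ of the matrix has $d(C)\le w$ if the formula is satisfiable, and $d(C)>n^{1-\varepsilon}w$ otherwise.*

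Since [HS2] is a recent preprint, we also prove a polynomial gap independently of it. The only hardness result used for the next theorem is the NP-completeness of Exact Cover by 3-Sets.

**Theorem 2.** *Fix $0<\varepsilon<1/2$. Over every field it is NP-hard to distinguish $\rho(\mathcal M)=1$ from $\rho(\mathcal M)>N^{1/2-\varepsilon}$.*

The *rank weight* of a vector over $\mathbb F_{q^m}$ is the $\mathbb F_q$-dimension of the span of its entries.

**Theorem 3.** *Fix a prime power $q$ and $0<\varepsilon<1/4$. Given an $\mathbb F_{q^m}$-linear code of length $n$, with $m=O(n^{5/4})$, it is NP-hard to distinguish:*

* *YES: some nonzero codeword has rank weight at most $2$.*
* *NO: every nonzero codeword has rank weight greater than $n^{1/4-\varepsilon}$.*

*The same holds for the least rank weight in a given coset, that is, for rank syndrome decoding. In both problems, deciding whether weight at most $1$ occurs takes polynomial time.*

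Without Theorem HS, the proof gives Theorem 3 with exponent $1/8$ in place of $1/4$.

### The idea

Martínez-Peñas [MP] transfers theorems from the Hamming metric to the rank metric by viewing rank as Hamming weight in the best coordinate system [MP, Theorem 1]. Rank over a subfield is computed by adjoining Galois conjugates [MP, Lemma 3]. Giving each coordinate its own independent direction can make the two weights equal [MP, Theorem 6].

Our transfer resembles this last construction, but uses heavily overlapping subspaces $H_1,\dots,H_n$, and requires the $i$-th column of a matrix to lie in $H_i$. Any $w$ of these subspaces share a direction, so a word of weight $w$ yields a matrix of rank one. Yet no change of coordinates can reduce the number of nonzero columns by a factor greater than $3w$.

The $H_i$ come from the subspace designs of Guruswami and Kopparty [GK]. Passing to Galois conjugates makes them work over small fields. Subspace-design ideas are used differently in [HS1], to shrink a moment matrix.

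## 2. The subspaces

Fix positive integers $n,b,D$ and put $T=\max(nb,D)$. We need an extension $K/F_0$, of degree $e=O(\log(T+1))$, with an element $\omega\in K^*$ of order greater than $T$.

In characteristic zero take $K=\mathbb Q$ and $\omega=2$. In characteristic $p$ take $K=\mathbb F_{p^e}$, with $e$ least such that $p^e>T^2+1$. If $e>1$, then $|K|\le (T^2+1)^2$, so $K$ can be built by exhaustive search. At most $T^2$ elements have order at most $T$, so testing $T^2+1$ nonzero elements finds $\omega$.

The sets $P_i=\{\omega^{(i-1)b+j}:0\le j<b\}$, for $i\in[n]$, are disjoint. Define

$$X=K[t]_{\le D}\otimes_{F_0}F,\qquad H_i=\{f\in K[t]_{\le D}: f|_{P_i}=0\}\otimes_{F_0}F .$$

Then $\dim_F X=e(D+1)$, and equations for the $H_i$ over $F_0$ are computable in polynomial time. For $I\subseteq[n]$ put

$$g_I(t)=\prod_{i\in I}\prod_{z\in P_i}(1-t/z).$$

This polynomial has degree $|I|b$ and constant term $1$. Every multiple of it of degree at most $D$ lies in $\bigcap_{i\in I}H_i$.

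**Lemma 4.** *Let $1\le R\le b$. Every $F$-subspace $U\subseteq X$ with $\dim U\le R$ satisfies*

$$\sum_{i=1}^n\dim(U\cap H_i)\le \frac{D}{b-R+1}\,\dim U .$$

*Proof.* Let $\Omega$ be an algebraic closure of $F$. Extending scalars to $\Omega$ changes none of the dimensions involved.

The $e$ embeddings $\sigma:K\to\Omega$ identify $K\otimes_{F_0}\Omega$ with $\Omega^e$. Hence $X\otimes_F\Omega$ is a direct sum of $e$ copies of $\Omega[t]_{\le D}$. Under this identification, $H_i\otimes_F\Omega$ is the direct sum of the spaces of polynomials vanishing on the sets $\sigma(P_i)$.

The claimed inequality passes to direct sums. Indeed, suppose $X=X'\oplus X''$ and $H_i=H_i'\oplus H_i''$. Put $U'=U\cap X'$, and let $U''$ be the projection of $U$ to $X''$. Then $\dim U=\dim U'+\dim U''$ and

$$\dim(U\cap H_i)\le\dim(U'\cap H_i')+\dim(U''\cap H_i'').$$

Each $\sigma(\omega)$ has the same order as $\omega$. It therefore suffices to treat $X=\Omega[t]_{\le D}$ with $\omega\in\Omega$. Here we use the folded Wronskian argument of [GK].

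Assume $U\ne0$. Choose a basis $f_1,\dots,f_r$ of $U$ consisting of monic polynomials of distinct degrees $d_1,\dots,d_r$, and put

$$W(t)=\det\big(f_l(\omega^jt)\big)_{0\le j<r,\ 1\le l\le r}.$$

The coefficient of $t^{d_1+\dots+d_r}$ is the Vandermonde determinant of the distinct elements $\omega^{d_l}$. So $W\ne0$, and $\deg W\le rD$.

Changing the basis of $U$ multiplies $W$ by a nonzero constant. For a given $i$, use a basis extending one of $U\cap H_i$. At each point $t=\omega^{(i-1)b+s}$ with $0\le s\le b-r$, the corresponding $\dim(U\cap H_i)$ columns vanish. Thus $W$ has a zero of at least that multiplicity there. Counting zeros gives

$$(b-r+1)\sum_i\dim(U\cap H_i)\le rD.$$

Since $r\le R$, the lemma follows. ∎

## 3. From Hamming weight $w$ to rank one

**Theorem 5 (transfer).** *Let $C\subseteq F^n$ be given by a parity-check matrix over $F_0$, and let $1\le w\le n$. In polynomial time one can construct a space $\mathcal M\subseteq F^{N\times n}$, with $n\le N=O(n\log(n+1))$, and a linear functional $\ell$ such that:*

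1. *For every nonzero $c\in C$ of weight at most $w$, there is a vector $u$ with $uc^{\mathsf T}\in\mathcal M$ and $\ell(uc^{\mathsf T})=1$.*
2. *$\rho(\mathcal M)\ge d(C)/(3w)$.*

*Proof.* Apply Section 2 with $b=\lceil 2n/w\rceil$ and $D=wb+n\le4n$. Identify $X$ with $F^N$, where $N=e(D+1)$, using a basis defined over $F_0$. Writing $M_i$ for the $i$-th column of $M$, define

$$\mathcal M=\{M\in F^{N\times n}:\ \text{every row of }M\text{ lies in }C,\ \text{ and } M_i\in H_i\text{ for all }i\}.$$

These conditions are linear equations over $F_0$.

Fix an $F_0$-linear map $\pi:K\to F_0$ with $\pi(1)=1$. For a polynomial $f$, let $\ell_i(f)$ be $\pi$ applied to the coefficient of $t^i$ in $f$. Extend $\ell_i$ to $X$ by $F$-linearity, and put $\ell(M)=\sum_i\ell_i(M_i)$.

*Part 1.* Let $I$ be the support of $c$, let $s=\max I$, and put $u=c_s^{-1}\,t^sg_I$. The polynomial $t^sg_I$ has degree at most $n+wb=D$, so $u\in H_i$ for every $i\in I$.

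Thus $c_iu\in H_i$ for every $i\in[n]$. The rows of $uc^{\mathsf T}$ are multiples of $c$, so $uc^{\mathsf T}\in\mathcal M$. Moreover $\ell_i(u)=0$ for $i<s$ and $c_i=0$ for $i>s$. Hence $\ell(uc^{\mathsf T})=c_s\ell_s(u)=1$.

*Part 2.* Let $M\in\mathcal M$ be nonzero, with rank $r$, column space $U$, and $h$ nonzero columns. Some row is a nonzero codeword, so $h\ge d(C)$.

If $r>b/2$, then $r>n/w\ge h/w$ and we are done. Otherwise apply Lemma 4 with $R=r$. A nonzero column $M_i$ lies in $U\cap H_i$, so

$$h\le\sum_i\dim(U\cap H_i)\le\frac{rD}{b-r+1}\le\frac{2rD}{b}=r\Big(2w+\frac{2n}{b}\Big)\le3wr.\qquad∎$$

**Proof of Theorem 1.** Apply Theorem HS with $\varepsilon/2$. We may assume $w\le n$, since otherwise the question is only whether $C\ne0$. We may also assume that $n$ exceeds any fixed constant, since shorter instances can be solved by trying all supports.

Apply Theorem 5 and append zero columns to make the matrices square. A satisfiable formula gives a rank-one matrix with $\ell(M)=1$. An unsatisfiable formula gives

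$$\rho(\mathcal M)>\tfrac13\,n^{1-\varepsilon/2}\ge N^{1-\varepsilon},$$

because $N=O(n\log n)$ and $n$ is large. ∎

## 4. A direct proof of a polynomial gap

An instance of Exact Cover by 3-Sets consists of triples $S_1,\dots,S_n\subseteq[3w]$, where we may assume $1\le w<n$. It is NP-complete to decide whether $w$ of the triples cover $[3w]$ [GJ]. Any such cover is a partition.

**Proposition 6.** *Given an instance and an integer $k\ge1$, one can construct in time polynomial in $n$ and $k$ a space $\mathcal M\subseteq F^{N\times N}$, with $N=O(n^5k^2\log(nk))$, such that $\rho(\mathcal M)=1$ if a cover exists and $\rho(\mathcal M)>k$ otherwise.*

Theorem 2 follows by taking $k=n^c$ for a sufficiently large constant $c=c(\varepsilon)$. The rest of this section proves the proposition.

### 4.1 Construction and completeness

Put $R=(n+1)k$ and $b=nR^2$. Use Section 2 twice: build $(X,H_i)$ with $D=wb$, and $(Y,G_i)$ with $D=(n-w)b$. For subspaces $U\subseteq X$ and $V\subseteq Y$ of dimension at most $R$, we have

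$$\sum_i\dim(U\cap H_i)\le w\dim U,\qquad \sum_i\dim(V\cap G_i)\le(n-w)\dim V. \tag{1}$$

Indeed, each bound from Lemma 4 exceeds the corresponding integer on the right by at most

$$\frac{(n-1)R(R-1)}{b-R+1}<1.$$

View elements of $X\otimes Y$ as matrices with columns in $X$ and rows in $Y$. Let $\mathcal M$ consist of the block matrices $[M_0\,|\,M_1\,|\cdots|\,M_n]$, with $M_j\in X\otimes Y$, satisfying:

* **(C1)** $M_j\in H_i\otimes Y+X\otimes G_i$ for all $i\in[n]$ and $0\le j\le n$.
* **(C2)** $M_i\in H_i\otimes Y$ and $M_0-M_i\in X\otimes G_i$ for all $i\in[n]$.
* **(C3)** $\sum_{i:\,a\in S_i}M_i=M_0$ for all $a\in[3w]$.

Padding with zeros gives square matrices of the stated size.

Suppose $I$ indexes an exact cover. Put $u=g_I\in X$ and $v=g_{[n]\setminus I}\in Y$. Set $M_j=u\otimes v$ for $j\in I\cup\{0\}$, and $M_j=0$ otherwise. We have $u\in H_i$ for $i\in I$ and $v\in G_i$ for $i\notin I$, which gives (C1) and (C2). Exactness of the cover gives (C3). The block matrix has rank one.

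### 4.2 Balanced systems

Soundness uses the standard argument behind Schur's lemma for stable quiver representations (see [K]). We prove the facts needed.

A *system* is a finite-dimensional space $E$ with subspaces $E_1,\dots,E_n$. Its *degree* is

$$\deg E=\sum_i\dim E_i-w\dim E .$$

A subspace $E'$ carries the subspaces $E'\cap E_i$, and $E/E'$ carries the images of the $E_i$. Then $\deg E=\deg E'+\deg(E/E')$.

Call $E$ *balanced* if $\deg E=0$ and every subspace has degree at most $0$. Equivalently, $\deg E=0$ and every quotient has degree at least $0$. A *morphism* $\varphi:A\to B$ is a linear map with $\varphi(A_i)\subseteq B_i$ for all $i$.

**Lemma 7.**

1. *If $E$ is balanced and $E'\subseteq E$ has degree $0$, then $E'$ and $E/E'$ are balanced.*
2. *Suppose all quotients of $A$ have degree at least $0$ and all subspaces of $B$ have degree at most $0$. Then every morphism $\varphi:A\to B$ satisfies*
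$$\deg(A/\ker\varphi)=\deg(\operatorname{im}\varphi)=0,\qquad \varphi(A_i)=B_i\cap\operatorname{im}\varphi\quad\text{for all }i .$$

*Proof.* In part 1 the claim for $E'$ is immediate. For $E'\subseteq E''\subseteq E$ we have $E''\cap(E_i+E')=(E''\cap E_i)+E'$. So the subspace $E''/E'$ of $E/E'$ has degree $\deg E''-\deg E'\le0$, with equality when $E''=E$.

In part 2, the inclusions $\varphi(A_i)\subseteq B_i\cap\operatorname{im}\varphi$ give

$$0\le\deg(A/\ker\varphi)\le\deg(\operatorname{im}\varphi)\le0.$$

Equality holds throughout, so each inclusion is an equality. ∎

### 4.3 Soundness

Suppose $[M_0|\cdots|M_n]\in\mathcal M$ is nonzero and has rank at most $k$. We construct a cover.

Let $U^{(j)}\subseteq X$ and $V^{(j)}\subseteq Y$ be the column and row spaces of $M_j$. Put $U=\sum_jU^{(j)}$ and $V=\sum_jV^{(j)}$. Then $\dim U\le k$ and $\dim V\le(n+1)k=R$. Thus (1) applies to all subspaces of $U$ and of $V$.

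**Step 1: the blocks are morphisms.** Let $A=V^*$ be the dual space, with $A_i$ the annihilator of $V\cap G_i$. Let $B=U$, with $B_i=U\cap H_i$. Each $M_j\in U\otimes V$ is a linear map $A\to B$.

A functional in $A_i$ extends to a functional on $Y$ that vanishes on $G_i$. Therefore (C1) shows that each $M_j$ is a morphism, and (C2) gives

$$M_i(A)\subseteq B_i,\qquad (M_0-M_i)(A_i)=0\qquad(i\in[n]). \tag{2}$$

**Step 2: $A$ and $B$ are balanced.** By (1), every subspace of $B$ has degree at most $0$. Every quotient of $A$ has the form $(V')^*$ with $V'\subseteq V$. The image of $A_i$ in it is the annihilator of $V'\cap G_i$. Hence

$$\deg (V')^*=(n-w)\dim V'-\sum_i\dim(V'\cap G_i)\ge0 .$$

The map $M_j$ has image $U^{(j)}$, and $A/\ker M_j=(V^{(j)})^*$. By Lemma 7(2), equality holds in (1) for every $U^{(j)}$ and every $V^{(j)}$.

Equality in (1) is preserved by sums. Indeed, if $P,Q\subseteq U$ have degree $0$, the inclusions $(P+Q)\cap H_i\supseteq(P\cap H_i)+(Q\cap H_i)$ give

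$$0\ge\deg(P+Q)\ge\deg P+\deg Q-\deg(P\cap Q)\ge0 .$$

The same argument applies in $V$, with $G_i$ and $n-w$. So equality holds for $U$ and $V$. This says that $\deg B=\deg A=0$, and both systems are balanced.

**Step 3: pass to a minimal configuration.** A *configuration* consists of balanced systems $A,B$ and morphisms $M_0,\dots,M_n:A\to B$, not all zero, satisfying (2) and (C3). We have shown that one exists. Choose one minimizing $\dim A+\dim B$.

Suppose $A$ has a proper nonzero subspace $A'$ of degree $0$. If some $M_j$ is nonzero on $A'$, restrict all the maps to $A'$. Otherwise all the maps descend to $A/A'$. Either operation preserves the morphism property, (2) and (C3). By Lemma 7(1) it gives a smaller configuration, a contradiction.

Similarly, suppose $B$ has a proper nonzero subspace $B'$ of degree $0$. If all the maps land in $B'$, replace $B$ by $B'$. Otherwise compose them with $B\to B/B'$. Again we obtain a smaller configuration.

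So neither system has a proper nonzero subspace of degree $0$. By Lemma 7(2), the kernel and image of every morphism $A\to B$ have degree $0$. Hence every nonzero morphism $A\to B$ is bijective.

**Step 4: read off the cover.** In this minimal configuration let $I=\{i\in[n]:M_i\ne0\}$.

For $i\in I$ the map $M_i$ is bijective, so (2) gives $B_i=B$. Lemma 7(2) then gives $M_i(A_i)=B$, so $A_i=A$. The second condition in (2) now gives $M_0=M_i$. Since the maps are not all zero, it follows that $M_0\ne0$.

By (C3), every $a\in[3w]$ therefore lies in some $S_i$ with $i\in I$. Finally,

$$|I|\dim B\le\sum_i\dim B_i=w\dim B .$$

As $B\neq0$, we get $|I|\le w$, so $I$ indexes an exact cover. This proves Proposition 6 and Theorem 2. ∎

## 5. Codes linear over an extension field

Fix $q$. Write $L=\mathbb F_{q^m}=\mathbb F_q(\theta)$. This field can be constructed deterministically in time polynomial in $m$ [S].

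Let $\mathcal M\subseteq\mathbb F_q^{N\times N}$ be a nonzero space with basis $M_1,\dots,M_\kappa$, where $N\ge3$. Choose a prime $p_0\in[N,2N]$ and put

$$a_j=2p_0j+(j^2\bmod p_0)\qquad(0\le j<N).$$

These integers are less than $4N^2$, and the differences $a_i-a_j$ with $i\ne j$ are distinct [ET]. Let $\gamma(t)$ be the column vector $(t^{a_j})_{0\le j<N}$. Define the $L$-linear code

$$\mathcal D=\Big\{\Big(\lambda,\ \sum_i\lambda_iM_i\,\gamma(\theta)\Big):\lambda\in L^\kappa\Big\}\subseteq L^{\kappa+N}.$$

**Lemma 8.** *Let $m\ge4N^{5/2}$.*

1. *If $\rho(\mathcal M)=1$, then some nonzero $\lambda\in\mathbb F_q^\kappa$ gives a codeword of rank weight at most $2$.*
2. *Every nonzero codeword has rank weight at least $\sqrt{\rho(\mathcal M)}$.*

*Proof.* If $\sum_i\lambda_iM_i=uv^{\mathsf T}$ over $\mathbb F_q$, then all entries of the codeword lie in the $\mathbb F_q$-span of $1$ and $v^{\mathsf T}\gamma(\theta)$. This proves part 1.

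For part 2, take a nonzero codeword of rank weight $r$. Since $\rho(\mathcal M)\le N$, we may assume $r<\sqrt N$. Expand the codeword in a basis of its rank support, as

$$\sum_{l=1}^r\beta_l\,(\lambda^{(l)},y_l).$$

Here $\beta_l\in L^*$, and the vectors $(\lambda^{(l)},y_l)\in\mathbb F_q^{\kappa+N}$ are linearly independent. Put $Z_l=\sum_i\lambda^{(l)}_iM_i\in\mathcal M$. Membership in $\mathcal D$ says that

$$\sum_l\beta_l\big(Z_l\gamma(\theta)-y_l\big)=0 .$$

We pass from $\theta$ to an indeterminate, as is also done in [GJV]. Consider the $N\times r$ matrix with columns $Z_l\gamma(t)-y_l$. Its $r\times r$ minors vanish at $\theta$ and have degree less than $4N^2r<m$. They are therefore zero.

Thus there are $f_1,\dots,f_r\in\mathbb F_q[t]$, not all zero, such that

$$Z(t)\gamma(t)=y(t),\qquad\text{where}\quad Z(t)=\sum_lf_lZ_l,\quad y(t)=\sum_lf_ly_l .$$

The pairs $(Z_l,y_l)$ are linearly independent, so $(Z(t),y(t))\ne0$. The equation then forces $Z(t)\ne0$.

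Let $E$ be the $\mathbb F_q$-span of the $f_l$, and let $s=\dim E\le r$. The nonzero elements of $E$ have exactly $s$ distinct degrees. Consider the $\mathbb F_q$-linear map

$$\mu:E^N\to\mathbb F_q[t],\qquad \mu(z)=\sum_jz_jt^{a_j}.$$

Its image contains a polynomial of degree $\delta+a_j$ for each of these degrees $\delta$ and each $j$. Two distinct translates of $\{a_j\}$ share at most one element. The image therefore has dimension at least $sN-\binom s2$. Consequently $\dim\ker\mu\le\binom s2$, and

$$\dim\mu^{-1}(E)\le\binom s2+s\le r^2 .$$

Every row of $Z(t)$ lies in $\mu^{-1}(E)$, because the entries of $y(t)$ lie in $E$. Choose a power of $t$ whose coefficient matrix in $Z(t)$ is nonzero. That matrix belongs to $\mathcal M$, and its rows lie in a linear image of $\mu^{-1}(E)$. Its rank is at most $r^2$, so $\rho(\mathcal M)\le r^2$. ∎

**Proof of Theorem 3.** Take $\mathcal M$ from Theorem 1 over $\mathbb F_q$. We may assume that $N$ is large and $\mathcal M\ne0$, since the other instances can be decided directly. Put $m=\lceil4N^{5/2}\rceil$, and pad $\mathcal D$ with zero coordinates to length $n=2N^2$.

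By Lemma 8, a YES instance has a nonzero word of rank weight at most $2$. In a NO instance, every nonzero word has rank weight greater than $N^{(1-\varepsilon)/2}\ge n^{1/4-\varepsilon}$. Starting from Theorem 2 instead gives the exponent $1/8-\varepsilon$.

For decoding, define the $L$-linear functional $\psi=\sum_i\theta^{i-1}\lambda_i$ on $\mathcal D$. The set $\{x\in\mathcal D:\psi(x)=1\}$ is a coset of the $L$-linear code $\ker\psi$.

Since $\kappa\le m$, the functional $\psi$ is nonzero on the word from Lemma 8(1). Scaling by $L^*$ preserves rank weight, so in the YES case the coset contains a word of weight at most $2$. In the NO case all its members are nonzero words of $\mathcal D$, and the same lower bound applies.

It remains to treat weight at most one. Such a word has the form $\beta z$ with $\beta\in L$ and $z\in\mathbb F_q^n$. A code contains a nonzero word of this form exactly when it meets $\mathbb F_q^n$ nontrivially.

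A coset $\{x:Hx=y\}$ with $y\ne0$ contains such a word exactly when $H$ does not vanish on the $\mathbb F_q$-space $\{z\in\mathbb F_q^n:Hz\in Ly\}$. If $y=0$, the coset contains the zero word. All these conditions can be tested by linear algebra over $\mathbb F_q$. ∎

## 6. What remains open

Theorem 1 determines the optimal exponent for the promise rank problem. It does not decide whether a gap of $1$ versus $\Omega(N)$ is NP-hard. In Theorem 3 the threshold $2$ is optimal unless $\mathrm P=\mathrm{NP}$, but we do not know the optimal exponent. Over $\mathbb R$ and $\mathbb C$, our results concern exact rank and exact linear constraints.
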